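\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\PD}{\mathrm{PD}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[A sharp criterion for the Poisson--Dirichlet law]{A sharp criterion for the Poisson--Dirichlet law of Gaussian fields with unbounded covariance error}
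\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At low temperature, the Gibbs measure of a log-correlated Gaussian field on a box of side $N$ in $\Z^d$ splits into microscopic clusters with Poisson--Dirichlet (PD) weights. Ganguly and Nam proved this when the covariance is logarithmic up to a bounded error.

We determine how far the logarithm can be deformed. Suppose that half the variance of an increment over distance $e^t$ is $f_N(t)+O(1)$, where the $f_N$ are non-decreasing and uniformly Lipschitz. The PD law with parameter $\sqrt{2d}/\beta$ holds for all radii $1\ll r_N\ll N$ if and only if $f_N(t)\ge t-o(t)$ and $f_N(\log N)-f_N(\log N-t)\le t+o(t)$. For general $f_N$ and $\beta$, the parameter at radius $r_N$ is given by the slope of the convex minorant of $f_N$ at $\log r_N$.

We also treat position-dependent errors with sublogarithmic increments. For these the Gibbs measure is atomic over every reference measure, with an optimal bound, and has PD weights over reference measures of full dimension. A bound on the size of the error alone is not enough: errors that grow arbitrarily slowly with the distance can destroy the microscopic clusters.
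\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Exponentials of log-correlated Gaussian fields have been studied, since the work of Kahane \cite{kahane}, under the name of Gaussian multiplicative chaos. In the lattice version one takes a centered Gaussian field $\phi_N$ on $V_N=\{0,\dots,N-1\}^d$ with
\begin{equation}\label{log}
\cov(\phi_{N,u},\phi_{N,v})\approx\log\frac N{|u-v|},
\end{equation}
and forms the Gibbs measure at inverse temperature $\beta>0$,
\[
\mu_N^\beta(v)=\frac{e^{\beta\phi_{N,v}}}{\sum_{u\in V_N}e^{\beta\phi_{N,u}}}.
\]
This measure freezes at $\beta_c=\sqrt{2d}$. The physics prediction \cite{cld,ds} is that for $\beta>\beta_c$ a few clusters carry almost all the mass, and that their weights follow the Poisson--Dirichlet law with parameter $\beta_c/\beta$.

Ganguly and Nam \cite{gn} proved this whenever \eqref{log} holds with a bounded error. Their theorem is microscopic: the clusters fit into balls whose radius diverges as slowly as one likes. The bounded error is used to locate the maximum to within $O(1)$ and to count the points near it. Neither quantity appears in the conclusion, so one may ask how accurately \eqref{log} really has to hold. We answer this question completely when the unbounded part of the error is a Lipschitz function of the logarithm of the distance. When it may also depend on the position, we give a sufficient condition and a counterexample.

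\subsection{Main results}
The Gibbs measure sees only the increments of the field, so our hypotheses concern the variogram
\[
D_\phi(u,v)=\tfrac12\E(\phi_u-\phi_v)^2 .
\]
Fix $L<\infty$. A \emph{profile} is a non-decreasing $L$-Lipschitz function $f_N$ on $[0,\log N]$ with $f_N(0)=0$, extended as a constant to the right of $\log N$. No relation between different $N$ is assumed. Let $V_N^\delta$ be the cube of points at $\ell^\infty$-distance at least $\delta N$ from $\Z^d\setminus V_N$.

\begin{assumption}\label{a1}
There is $\alpha_0$ such that $D_{\phi_N}(u,v)\le f_N(\log_+|u-v|)+\alpha_0$ for all $N$ and all $u,v\in V_N$.
\end{assumption}

\begin{assumption}\label{a2}
For each $\delta>0$ there is $\alpha(\delta)$ such that $D_{\phi_N}(u,v)\ge f_N(\log_+|u-v|)-\alpha(\delta)$ for all $N$ and all $u,v\in V_N^\delta$.
\end{assumption}

The hypotheses of \cite{gn} imply these with $f_N(t)=t$. Every sequence of profiles is realized by some sequence of fields (Section \ref{s:mbrw}).

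We extract the clusters of a probability measure $\mu$ on $V_N$ greedily. Given $r>0$, choose $z_1,z_2,\dots$ in turn so that $z_i$ maximizes $\mu(B(z,r))$ over all $z\in V_N$ with $|z-z_j|>2r$ for every $j<i$. Break ties by a fixed order, and stop when no such $z$ remains. The balls $B_i=B(z_i,r)$ are disjoint. We put
\[
\cW(\mu,r)=(\mu(B_1),\mu(B_2),\dots),
\]
a non-increasing sequence, padded with zeros.

For $s\in(0,1)$, $\PD(s)$ is the law of the ranked points of a Poisson process with intensity $x^{-1-s}dx$ on $(0,\infty)$, divided by their sum. We write $\Rightarrow$ for convergence in law in $\ell^1$.

\begin{maintheorem}\label{t1}
Let $\beta>\beta_c$, and let the centered Gaussian fields $\phi_N$ satisfy Assumptions \ref{a1} and \ref{a2}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cW(\mu_N^\beta,r_N)\Rightarrow\PD(\beta_c/\beta)$ whenever $r_N\to\infty$ and $r_N/N\to0$.
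\item[(ii)] For every $\e>0$ there is $C_\e$ such that, for all $N$ and $0\le t\le\log N$,
\begin{equation}\label{crit}
f_N(t)\ge(1-\e)t-C_\e,\qquad f_N(\log N)-f_N(\log N-t)\le(1+\e)t+C_\e .
\end{equation}
\end{enumerate}
\end{maintheorem}

The case $f_N(t)=t$ gives \cite[Theorem 1]{gn}. Condition \eqref{crit} also admits $f_N(t)=t\pm((1+t)^a-1)$ for every $a\in(0,1)$. Since both inequalities are one-sided, it even admits profiles such as $\min\{2t,\log N\}$, for which the error is of order $\log N$.

Theorem \ref{t1} follows from a result for all profiles and all temperatures. Let $\hat f_N$ be the greatest convex minorant of $f_N$ on $[0,\log N]$. Call a sequence $t_N$ \emph{regular with slope $\gamma$} if $t_N\to\infty$, $\log N-t_N\to\infty$, and
\[
\hat f_N(t_N+y)-\hat f_N(t_N)\to\gamma y\qquad\text{for every fixed }y\in\R .
\]
Set $s(\gamma)=\min\{1,\beta_c/(\beta\sqrt\gamma)\}$, with $s(0)=1$.

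\begin{maintheorem}\label{t2}
Let $\beta>0$, and let Assumptions \ref{a1} and \ref{a2} hold. Suppose that $\log r_N$ is regular with slope $\gamma$. If $s(\gamma)<1$, then
\[
\cW(\mu_N^\beta,r_N)\Rightarrow\PD(s(\gamma)).
\]
If $s(\gamma)=1$, then $\max_v\mu_N^\beta(B(v,r_N))\to0$ in probability. The same holds along any subsequence on which $\log r_N$ is regular.
\end{maintheorem}

We turn to errors that depend on the position. Put $\cE_N(u,v)=D_{\phi_N}(u,v)-\log_+|u-v|$.

\begin{assumption}\label{a3}
There is a non-decreasing function $\omega$, with $\omega(t)=o(t)$ as $t\to\infty$, such that for all $N$ and all $u,v,w\in V_N$,
\[
|\cE_N(u,w)-\cE_N(v,w)|\le\omega(\log_+|u-v|).
\]
\end{assumption}

\begin{maintheorem}\label{t3}
Let $\beta>\beta_c$, put $s=\beta_c/\beta$, and let Assumption \ref{a3} hold. Let $\pi_N$ be any probability measures on $V_N$, and let $\mu_N$ be the probability measure proportional to $\pi_N(v)e^{\beta\phi_{N,v}}$. Let $r_N\to\infty$.
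\begin{enumerate}
\item[(a)] If $p\ge1$ and $\sigma^1,\dots,\sigma^p$ are sampled independently from $\mu_N$, then
\[
\limsup_{N\to\infty}\E\,\mu_N\Big(V_N\setminus\bigcup_{l=1}^pB(\sigma^l,r_N)\Big)\le\prod_{i=1}^p\Big(1-\frac{1-s}i\Big)\le p^{s-1}.
\]
\item[(b)] If $\max_v\pi_N(v)\le N^{-d+o(1)}$ and $r_N\le N^{1-\e}$ for some $\e>0$, then $\cW(\mu_N,r_N)\Rightarrow\PD(s)$.
\end{enumerate}
\end{maintheorem}

Taking $w=v$ in Assumption \ref{a3} gives $D_{\phi_N}(u,v)\sim\log|u-v|$. It is tempting to conjecture that this alone implies the PD law. That is false, however small the unbounded error is.

\begin{maintheorem}\label{t4}
Let $\beta>0$, and let $\omega\ge0$ be non-decreasing and unbounded. There are centered Gaussian fields $\phi_N$ with
\begin{equation}\label{plain}
|\cE_N(u,v)|\le C+\omega(\log_+|u-v|)\qquad(u,v\in V_N),
\end{equation}
where $C$ depends only on $d$, and radii $r_N\to\infty$, such that $\max_v\mu_N^\beta(B(v,r_N))\to0$ in probability.
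\end{maintheorem}

We add three comments.
\begin{itemize}
\item[1.] The product in Theorem \ref{t3}(a) is the exact value for $\PD(s)$ weights, so by (b) it cannot be improved. Part (b) applies to the uniform measure on any set of $N^{d-o(1)}$ points, and to fields with any mean that is uniformly $o(\log N)$. It does not extend to any $r_N=N^{1-o(1)}$, since $\pi_N$ could then live on a single ball.
\item[2.] Assumption \ref{a3} holds for every field with stationary increments such that
\[
D_\phi(u,v)=\int_{[-\pi,\pi]^d}\big(1-\cos(y\cdot(u-v))\big)\frac{1+\eta(y)}{|\mathbb S^{d-1}|\,|y|^d}\,dy,
\]
where $\eta$ is bounded and tends to $0$ at the origin, at any rate. Indeed, $\eta=0$ gives $\log_+|u-v|+O(1)$, and $\int\min\{1,|y||u-v|\}\,|\eta(y)|\,|y|^{-d}dy=o(\log|u-v|)$.
\item[3.] We do not obtain a necessary and sufficient condition for position-dependent errors. Our results concern the weights of the clusters, and not their locations or shapes.
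\end{itemize}

\subsection{Previous works}
\subsubsection{Log-correlated fields}
Arguin and Zindy \cite{az1,az2} obtained PD statistics for the overlaps of a one-dimensional field and of the planar free field. Overlaps resolve distances only up to factors $N^{o(1)}$. At the microscopic level, the PD law for the free field is due to Biskup and Louidor \cite{bl}. In the continuum, Madaule, Rhodes and Vargas \cite{mrv} identified the supercritical chaos of $*$-scale invariant fields. Bertacco and Hairer \cite{bh1,bh2} described its clusters, and extended the convergence to mollifications of fields whose covariance error has Sobolev regularity. The closest work to ours is \cite{gn}, which uses the hypotheses of Ding, Roy and Zeitouni \cite{drz}. In all these PD results the error in \eqref{log} is bounded in the bulk.

\subsubsection{Scale-dependent variance}
The formula for $s(\gamma)$ comes from the generalized random energy model, where Bovier and Kurkova \cite{bk} proved it at the level of overlaps. Ouimet \cite{ouimet} did the same for the planar free field with finitely many variance parameters. Extremal processes are known for some variable-speed branching Brownian motions whose profile depends on the time horizon; see \cite{abgh} and its references. Theorem \ref{t2} shows that the formula holds on every diverging scale, for arbitrary $N$-dependent profiles, and without any tree or Markov structure.

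\subsubsection{General Gaussian systems}
Bates and Chatterjee \cite{bc} proved a form of localization, in terms of positive overlap, for a wide class of Gaussian models. Our route to the PD law through the Ghirlanda--Guerra identities \cite{gg} follows \cite{bk,az1}. We also use the fact that Gaussian disorder stays strongly log-concave when conditioned on a Gibbs sample. This fact has recently been used to obtain local Ghirlanda--Guerra identities in the Edwards--Anderson model \cite{ea}.

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $B(v,r)=\{u\in V_N:|u-v|\le r\}$, and $\log_+x=\log(x\vee1)$. The side of a lattice cube is its number of points in each direction. Constants $C,c>0$ may change from line to line. They may depend on $d,L,\beta$ and other fixed parameters, but not on $N$. We often drop the index $N$.

\subsection{Idea of proof}
Everything reduces to the probability $x$ that two Gibbs samples are at distance at least $e^t$. We explain the case $f_N(t)=t$.

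\smallskip\noindent\textbf{Upper bound on $x$.}
Let $Y_v$ be the height of $\phi_v$ above the average of the field on a cube of side $e^t$ containing $v$. Given that the first sample is $v$, this height is about $\beta xt$. Given instead that the second sample is $u$, the heights at distance $e^t$ from $u$ receive no upward drift, so none of them is much above $\beta_ct$. Log-concavity makes both statements hold with an error exponentially small in $t$, uniformly in $N$. Hence the samples almost never separate at a large scale where $\beta x>\beta_c+\e$. Summing over scales gives $x\le\beta_c/\beta+o(1)$.

\smallskip\noindent\textbf{Lower bound on $x$.}
We work with a modified branching random walk. If $\beta x<\beta_c-\e$, the coarse part of the field at a sample is low, and very many boxes are just as favorable. By exchangeability of the fine parts, two samples then rarely choose nearby boxes. So the samples do not separate at such scales either.

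\smallskip\noindent\textbf{The weights.}
Gaussian interpolation transfers these estimates to $\phi_N$. Integration by parts then shows that successive samples join clusters as in the Chinese restaurant process. We never use tightness of the maximum of $\phi_N$.

\subsection{Organization of the paper}
Section \ref{s:prelim} collects the tools, and Section \ref{s:dist} proves the two bounds on $x$. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s:main}, and Theorems \ref{t3} and \ref{t4} in Section \ref{s:pos}. Two routine proofs are left to the Appendix.

\section{Preliminaries}\label{s:prelim}

We use four classical facts. Here $X$ and $X'$ are centered Gaussian vectors.
\begin{itemize}
\item \emph{Concentration.} If $\max_i\var X_i\le S$ and $G$ is $1$-Lipschitz for the sup norm, then $\E e^{\lambda(G(X)-\E G(X))}\le e^{\lambda^2S/2}$ for all real $\lambda$.
\item \emph{Sudakov--Fernique.} If $D_X\le D_{X'}$, then $\E\max X\le\E\max X'$.
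\item \emph{Pitt's theorem} \cite{pitt}. If all covariances of $X$ are non-negative, then bounded increasing functions of $X$ are non-negatively correlated.
\item \emph{Pr\'ekopa's theorem} \cite{prekopa}. Marginals of log-concave functions are log-concave.
\end{itemize}

\subsection{Conditioning on a Gibbs sample}
Let $\phi$ be a centered Gaussian field on a finite set $V$, and let $\pi_v\ge0$ be weights, not all zero. Put
\[
Z=\sum_v\pi_ve^{\beta\phi_v},\qquad\mu(v)=\pi_ve^{\beta\phi_v}/Z,\qquad\cF(\phi,\pi)=\E\log Z .
\]
When $\pi=\1_U$ we write $\cF(\phi,U)$. Given all the Gaussian variables, let $\sigma^1,\sigma^2,\dots$ be independent with law $\mu$. The measure $\P$ includes these samples, and $\P_v=\P(\cdot\mid\sigma^1=v)$ for $\pi_v>0$.

An \emph{observable} is a centered family $Y=(Y_v)_{v\in V}$ that is jointly Gaussian with $\phi$. We set
\[
c_Y(v,w)=\cov(Y_v,\phi_v-\phi_w).
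\]
For any $F=F(\sigma^1,\dots,\sigma^p)$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E[Y_{\sigma^1}F]=\beta\,\E\Big[F\cdot\Big(p\,c_Y(\sigma^1,\sigma^{p+1})-\sum_{l=2}^pc_Y(\sigma^1,\sigma^l)\Big)\Big].
\end{equation}

\begin{lemma}\label{l:cond}
Let $X$ be a centered variable, jointly Gaussian with $\phi$, and let $\pi_v>0$. Then
\[
\E_vX=\beta\sum_w\P_v(\sigma^2=w)\cov(X,\phi_v-\phi_w),
\]
and $\P_v(\pm(X-\E_vX)\ge y)\le e^{-y^2/(2\var X)}$ for $y>0$.
\end{lemma}

\begin{proof}
Let $G(\lambda)$ be the expectation of $\mu(v)$ after each $\phi_w$ is replaced by $\phi_w+\lambda\cov(X,\phi_w)$. The Cameron--Martin formula gives
\[
\E_ve^{\lambda X}=e^{\lambda^2\var X/2}\,G(\lambda)/G(0).
\]
Thus $\E_vX=G'(0)/G(0)$, which is the stated formula. Now $\log\mu(v)$ is a concave function of the field. Writing $\phi$ as a linear image of a standard Gaussian vector and applying Pr\'ekopa's theorem, we find that $G$ is log-concave. Hence $G(\lambda)\le G(0)e^{\lambda\E_vX}$, and Chernoff's bound finishes the proof.
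\end{proof}

\subsection{Comparison principle for Gibbs measures}
Both parts of the next lemma are standard uses of Gaussian interpolation; compare \cite{kahane} and \cite[Chapter 1]{talagrand}. Primes refer to a second field on $V$ with the same weights $\pi$.

\begin{lemma}\label{l:comp}
\textup{(a)} If $D_\phi\le D_{\phi'}+K$, then $\cF(\phi,\pi)\le\cF(\phi',\pi)+\beta^2K/2$.

\textup{(b)} Let $Y$ and $Y'$ be observables for $\phi$ and $\phi'$. Suppose that $|D_\phi-D_{\phi'}|$, $|c_Y-c_{Y'}|$ and $|\var Y_v-\var Y'_v|$ are everywhere at most $K$. Let $h:\R\to(0,1]$ be smooth with $|h'|,|h''|\le10h$. Then for every $F:V^2\to[0,\infty)$,
\[
\E[F(\sigma^1,\sigma^2)h(Y_{\sigma^1})]\le C\,\E'[F(\sigma^1,\sigma^2)h(Y'_{\sigma^1})],
\]
where $C$ depends only on $\beta$ and $K$.
\end{lemma}

\begin{proof}
Take the two systems independent, and consider $\sqrt t\,(\phi,Y)+\sqrt{1-t}\,(\phi',Y')$ for $t\in[0,1]$. The derivative of $\cF$ in $t$ is $\frac{\beta^2}2\E^t[(D_\phi-D_{\phi'})(\sigma^1,\sigma^2)]$. This gives (a).

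For (b), fix $u$ and $v$, and regard $H=\mu(u)\mu(v)h(Y_u)$ as a function of $((\phi_w-\phi_u)_w,Y_u)$. The two covariance matrices of this vector differ entrywise by at most $3K$. For every $z$ with $\pi_z>0$,
\[
\sum_w|\partial_w\log\mu(z)|\le2\beta,\qquad\sum_{w,w'}|\partial_w\partial_{w'}\log\mu(z)|\le2\beta^2 .
\]
So the absolute values of the second partial derivatives of $H$ sum to at most $C(\beta)H$. It follows that $|\frac d{dt}\E^tH|\le C(\beta,K)\E^tH$. Apply Gronwall's inequality, multiply by $F(u,v)$, and sum.
\end{proof}

\subsection{Modified branching random walk}\label{s:mbrw}
Our reference field is the modified branching random walk (MBRW) of Bramson and Zeitouni \cite{bz}, with variances set by the profile. Define $n$ by $2N\le2^n<4N$, and view $V_N$ as a subset of the torus $\T=(\Z/2^n\Z)^d$. The $\ell^\infty$ torus distance $\|\cdot\|$ agrees with the usual one on $V_N$. The \emph{scale} of a pair is
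\[
\rho(u,v)=\min\{k\in\Z_{\ge0}:\|u-v\|<2^k\},
\]
and we abbreviate $\rho_{ij}=\rho(\sigma^i,\sigma^j)$. Put $\Lambda(k)=f_N(k\log2)$. On $V_N$ we have $\Lambda(\rho(u,v))=f_N(\log_+|u-v|)+O(1)$.

For $1\le i\le n$, let $\xi^i_v$ be the sum of a white noise on $\T$ over $v+\{0,\dots,2^{i-1}-1\}^d$, normalized to have variance one. The noises for different $i$ are independent. The covariance $\cov(\xi^i_u,\xi^i_v)$ is non-negative, vanishes when $\rho(u,v)\ge i$, and is $d2^{1-i}$-Lipschitz in each variable. For $0\le a\le b\le n$ put
\[
\psi^{a,b}=\sum_{a<i\le b}\sqrt{\Lambda(i)-\Lambda(i-1)}\;\xi^i,\qquad\psi=\psi^{0,n}.
\]
These fields are stationary. Summing geometric series gives
\begin{align}
&D_{\psi^{a,b}}(v,w)=\Lambda(b\wedge\rho(v,w))-\Lambda(a\wedge\rho(v,w))+O(1),\label{m1}\\
&|\cov(\psi^{a,b}_v-\psi^{a,b}_{v'},\psi^{a,b}_w)|\le C\qquad\text{if }\|v-v'\|\le2^{a+1},\label{m2}
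\end{align}
with constants depending only on $d$ and $L$. In particular, $\psi$ satisfies Assumptions \ref{a1} and \ref{a2}. We write $\mu_\psi$ for its Gibbs measure on $\T$ with $\pi\equiv1$.

Let $[v]_a$ be the corner of the dyadic cube of side $2^a$ that contains $v$. By \eqref{m1} and \eqref{m2}, the observable $Y_v=\psi^{a,b}_{[v]_a}$ of $\psi$ satisfies
\begin{equation}\label{obs}
\begin{aligned}
c_Y(v,w)&=\Lambda(b\wedge\rho(v,w))-\Lambda(a\wedge\rho(v,w))+O(1),\\
\var Y_v&=\Lambda(b)-\Lambda(a)+O(1).
\end{aligned}
\end{equation}

If $f_N(t)=t$, then $\psi$ has variance $\log N$ and covariance $\log N-\log_+|u-v|+O(1)$ on $V_N$. By \cite[Theorem 1.2]{drz}, the expected maximum of such a field is $\beta_c\log N-\frac3{2\beta_c}\log\log N+O(1)$. We need only the leading term:
\begin{equation}\label{max}
\E\max_{V_N}\psi=(\beta_c+o(1))\log N\qquad\text{when }f_N(t)=t .
\end{equation}

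For a general field, local averages replace the fields $\psi^{a,b}$. Let $U\subseteq V_N$ be a cube of side at least $2^{k-1}$, where $k\ge1$. For $v\in U$, fix a cube $Q_k(v)\subseteq U$ of side $2^{k-1}$ that contains $v$. Let $\bar\phi_k(v)$ be the average of $\phi$ over it.

\begin{lemma}\label{l:avg}
For $v,w\in U$, the average of $|\rho(z,w)-(k\vee\rho(v,w))|$ over $z\in Q_k(v)$ is at most $C$. Suppose moreover that $\cE=D_\phi-\Lambda\circ\rho$ satisfies $|\cE(z,w)-\cE(v,w)|\le K$ for all $z\in Q_k(v)$ and $w\in U$. Then for all $w\in U$,
\[
\cov(\phi_v-\bar\phi_k(v),\phi_v-\phi_w)=\Lambda(k\wedge\rho(v,w))+O(1+K).
\]
\end{lemma}

\subsection{A criterion for the Poisson--Dirichlet law}
Consider Gibbs measures $\mu_N$ on $V_N$, radii $r_N$, and $s\in(0,1)$. Put $I_{ij}=\1\{|\sigma^i-\sigma^j|\le r_N\}$. We shall verify the two conditions
\begin{align}
&\P(r_N<|\sigma^1-\sigma^2|\le3r_N)\to0,\label{g1}\\
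&\E\Big[F\cdot\Big(pI_{1,p+1}-\sum_{l=1}^pI_{1l}+s\Big)\Big]\to0\quad\text{for all $p\ge1$ and all functions $F$ of }(I_{ij})_{i,j\le p}.\label{g2}
\end{align}

\begin{lemma}\label{l:pd}
\textup{(a)} Conditions \eqref{g1} and \eqref{g2} imply $\cW(\mu_N,r_N)\Rightarrow\PD(s)$.

\textup{(b)} Condition \eqref{g2} holds if there are observables $Y$, depending on $N$, with $\var Y_v$ and $c_Y$ uniformly bounded, such that
\[
Y_{\sigma^1}\to\beta s\quad\text{and}\quad c_Y(\sigma^1,\sigma^2)+I_{12}\to1\quad\text{in probability.}
\]
\end{lemma}

Lemmas \ref{l:avg} and \ref{l:pd} are proved in the Appendix.

\section{The distance between two Gibbs samples}\label{s:dist}

For a Gibbs measure on a subset of $\T$, define
\[
x_v(k)=\P_v(\rho_{12}\ge k).
\]
This is non-increasing in $k$, with $x_v(0)=1$ and $x_v(n+1)=0$. For $\mu_\psi$ it does not depend on $v$, and we write $x(k)$. The goal of this section is the following.

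\begin{theorem}\label{t:mbrw}
If $t_N$ is regular with slope $\gamma$, and the integers $k_N$ satisfy $k_N\log2=t_N+O(1)$, then $x(k_N)\to s(\gamma)$.
\end{theorem}

The upper bound rests on an inequality that holds for every field and all weights $\pi$.

\begin{proposition}\label{p:up}
Let $\theta>0$, $\e\in(0,1)$ and $k_0\ge1$. Suppose that for each value $k\ge k_0$ taken by $\rho$ there are $S_k>0$ and an observable $Y^k$ such that, for all $u,v,w$:
\begin{enumerate}
\item[(i)] $\var Y^k_v\le(1+\e)S_k$;
\item[(ii)] $\1\{\rho(v,w)\ge k\}-\e\le c_{Y^k}(v,w)/S_k\le1+\e$;
\item[(iii)] the family $\{Y^k_z:\rho(u,z)=k\}$ contains at most $e^{\theta^2S_k/2}$ distinct random variables.
\end{enumerate}
Put $s_\e=\beta^{-1}\big((1+\e)(\theta+\e)+2\e\big)+3\e$. Then, summing over these values of $k$,
\[
\E\big(x_{\sigma^1}(k_0)-s_\e\big)_+\le2\sum_{k\ge k_0}e^{-\e^2S_k/2}.
\]
\end{proposition}

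The lower bound is specific to the MBRW.

\begin{proposition}\label{p:low}
Let $\theta,\gamma_+,C_0>0$ with $\theta^2\gamma_+<2d$. Suppose that $b\le n-1$ and
\begin{equation}\label{top}
\Lambda(b)-\Lambda(i)\le\gamma_+(b-i)\log2+C_0\qquad(0\le i\le b).
\end{equation}
Then, under $\mu_\psi$, every $0\le k\le b$ with $\beta x(k+1)\le\theta$ satisfies $\P(\rho_{12}=k)\le Ce^{-c(b-k)}$.
\end{proposition}

We first deduce the theorem and then prove the two propositions.

\begin{proof}[Proof of Theorem \ref{t:mbrw}]
For $\gamma'\ne\gamma$, let $\tau_N$ minimize $f_N(t)-\gamma't$ on $[0,\log N]$. The line of slope $\gamma'$ through $(\tau_N,f_N(\tau_N))$ lies below $f_N$, and hence below $\hat f_N$. So $\tau_N$ also minimizes the convex function $\hat f_N(t)-\gamma't$. By regularity, $\tau_N-t_N\to-\infty$ if $\gamma'<\gamma$, and $\tau_N-t_N\to\infty$ if $\gamma'>\gamma$.

For the upper bound we may assume $\gamma>0$. Take $\gamma'\in(0,\gamma)$ and $a=\lfloor\tau_N/\log2\rfloor$. Then
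\[
S_k:=\Lambda(k)-\Lambda(a)\ge\gamma'(k-a)\log2-C\qquad(a\le k\le n).
\]
Let $\theta^2\gamma'>2d$ and $Y^k_v=\psi^{a,k}_{[v]_a}$. At most $C2^{d(k-a)}$ variables occur in (iii). Since $k_N-a\to\infty$, \eqref{obs} shows that Proposition \ref{p:up} applies with $k_0=k_N$ for large $N$. Thus $\limsup x(k_N)\le s_\e$. Let $\e\downarrow0$, $\theta\downarrow\sqrt{2d/\gamma'}$ and $\gamma'\uparrow\gamma$.

For the lower bound take $\gamma'=\gamma_+>\gamma$ and $b=\lfloor\tau_N/\log2\rfloor\le n-1$. Then \eqref{top} holds and $b-k_N\to\infty$. Let $\theta^2\gamma_+<2d$, and let $k_*$ be the least $k\ge0$ with $\beta x(k+1)\le\theta$. Then $x(k_*)\ge\min\{1,\theta/\beta\}$, and Proposition \ref{p:low} gives
\[
x(k_N)\ge x(k_*)-\sum_{k_*\le k<k_N}\P(\rho_{12}=k)\ge\min\{1,\theta/\beta\}-Ce^{-c(b-k_N)}.
\]
Let $N\to\infty$, then $\theta\uparrow\sqrt{2d/\gamma_+}$ and $\gamma_+\downarrow\gamma$.
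\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition \ref{p:up}]
Fix $k$, write $S=S_k$ and $Y=Y^k$, and put $y=(1+\e)(\theta+\e)+2\beta\e$.

We first condition on the other sample. If $\rho(u,v)=k$, then (ii) gives, for every $w$,
\[
\cov(Y_v,\phi_u-\phi_w)=c_Y(v,w)-c_Y(v,u)\le2\e S .
\]
By Lemma \ref{l:cond}, $\E_uY_v\le2\beta\e S$ and $\P_u(Y_v>yS)\le e^{-(\theta+\e)^2S/2}$. A union bound using (iii), and the symmetry between the two samples, yield
\begin{equation}\label{u1}
\P(\rho_{12}=k,\ Y_{\sigma^1}>yS)\le e^{-\e^2S/2}.
\end{equation}

Next we condition on the sample itself. If $x_v(k)>s_\e$, then Lemma \ref{l:cond} and (ii) give
\[
\E_vY_v\ge\beta(x_v(k)-\e)S\ge(y+2\e)S,
\]
and so $\P_v(Y_v\le yS)\le e^{-\e^2S}$. Together with \eqref{u1}, this shows that
\[
\E\big[(x_{\sigma^1}(k)-x_{\sigma^1}(k+1))\1\{x_{\sigma^1}(k)>s_\e\}\big]=\P(\rho_{12}=k,\ x_{\sigma^1}(k)>s_\e)\le2e^{-\e^2S_k/2}.
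\]
Sum over $k\ge k_0$. Inside the expectation, the sum telescopes to at least $(x_{\sigma^1}(k_0)-s_\e)_+$.
\end{proof}

\subsection{Lower bound}
We need a rough lower bound on subcritical level sets. Its proof comes at the end of the section.

\begin{lemma}\label{l:level}
Let $\theta,\gamma_+,\eta,C_1>0$ with $\theta^2\gamma_+<2d$. Let $X$ be a centered Gaussian field on $V_M$ with constant variance $S$ and
\[
\cov(X_y,X_{y'})\le\gamma_+(\log M-\log_+|y-y'|_\infty)+C_1\qquad(y,y'\in V_M).
\]
With probability at least $1-CM^{-c}$,
\[
|\{y:X_y\ge\theta S-\eta\log M\}|\ge M^\nu,\qquad\text{where }\nu=d-\theta^2\gamma_+/2-2\theta\eta .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:low}]
We may assume that $b-k$ is large. Put
\[
m=(k-2)_+,\qquad M=2^{b-m-3},\qquad S=\Lambda(b)-\Lambda(m),\qquad X_v=\psi^{m,b}_{[v]_m}.
\]
Fix $\eta>0$ so small that $\nu>3\beta\eta$. We must show that $\P(\rho_{12}=k)\le CM^{-c}$.

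Call the dyadic cubes of side $2^m$ \emph{cells}, and those of side $2^b$ \emph{blocks}. The field $X$ has a constant value $X_\Delta$ on each cell $\Delta$. The \emph{color} of a cell is its position in the grid of cells, taken modulo $8$ in each coordinate.

\smallskip\noindent\textbf{Step 1. The coarse field at a sample is low.}
By \eqref{obs}, $c_X(v,w)\le S\1\{\rho(v,w)\ge k+1\}+C$. Lemma \ref{l:cond} gives $\E_vX_v\le\theta S+C$. Since $S\le C\log M$, it also gives
\[
\P(X_{\sigma^1}>y_0)\le CM^{-c},\qquad\text{where }y_0=\theta S+\eta\log M .
\]
Now freeze the coarse fields by setting
\[
\tilde\psi_v=\psi^{0,m}_v+X_v+\psi^{b,n}_{[v]_b},
\]
and let $\tilde\mu$ and $\tilde\P$ refer to this field. By \eqref{m2}, Lemma \ref{l:comp}(b) applies to $(\psi,X)$ and $(\tilde\psi,X)$. Take $h(y)=(1+e^{y-y_0})^{-1}$. This is at least $1/2$ below $y_0$, and at most $M^{-\eta}$ above $y_0+\eta\log M$. Therefore
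\begin{equation}\label{low1}
\P(\rho_{12}=k)\le CM^{-c}+C\,\tilde\P(\rho_{12}=k,\ X_{\sigma^1}\le\theta S+2\eta\log M).
\end{equation}

\smallskip\noindent\textbf{Step 2. The block of a sample has many favorable cells.}
Call a block \emph{good} if, for each color, it contains at least $M^\nu$ cells $\Delta$ of that color with $X_\Delta\ge\theta S-\eta\log M$. Otherwise call it \emph{bad}.

The cells of one color in one block form a copy of $V_M$. If two of their corners have scale $i$, their covariance is at most $\Lambda(b)-\Lambda(i\vee m)$. The torus distance within a block is the usual one, because $b\le n-1$. So \eqref{top} verifies the hypothesis of Lemma \ref{l:level}, and each block is bad with probability at most $CM^{-c}$.

Divide the blocks into $2^d$ classes by the parity of their position. For a block $Q$, let $T_Q$ be $\tilde\mu(Q)$ divided by the mass of its class. Then $T_Q\ge\tilde\mu(Q)$ and $\sum_QT_Q=2^d$. The vector $X|_Q$ is independent of $\psi^{0,m}$, of $\psi^{b,n}$, and of $X$ on the other blocks of the class. Given these, $T_Q$ is increasing in $X|_Q$, while $\1\{Q\text{ is bad}\}$ is decreasing. By Pitt's theorem,
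\begin{equation}\label{low2}
\tilde\P(\sigma^1\text{ lies in a bad block})\le\sum_Q\E[T_Q]\,\P(Q\text{ is bad})\le CM^{-c}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Exchangeability.}
Let $\mathcal G$ be generated by the fields $\xi^i$ with $i>m$. We have $\tilde\mu(\Delta)\propto a_\Delta W_\Delta$, where $W_\Delta=\sum_{v\in\Delta}e^{\beta\psi^{0,m}_v}$ and $a_\Delta$ is $\mathcal G$-measurable. The family $(W_\Delta)$ is independent of $\mathcal G$. Within a block, $a_\Delta$ is proportional to $e^{\beta X_\Delta}$. Let $R_\Delta$ be $\tilde\mu(\Delta)$ divided by the total mass of the cells of its color. Then $R_\Delta\ge\tilde\mu(\Delta)$ and $\sum_\Delta R_\Delta=8^d$.

Call $\Delta$ \emph{low} if it lies in a good block and $X_\Delta\le\theta S+2\eta\log M$. For a low cell, let $\mathcal A$ be the set of cells $A$ of the same color and block with $X_A\ge X_\Delta-3\eta\log M$. This set is $\mathcal G$-measurable, contains $\Delta$, and has at least $M^\nu$ elements. The variables $W_A$ of one color are i.i.d., so
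\begin{equation}\label{low3}
\E[R_\Delta\mid\mathcal G]\le M^{3\beta\eta}\,\E\Big[\frac{W_\Delta}{\sum_{A\in\mathcal A}W_A}\Bigm|\mathcal G\Big]\le M^{3\beta\eta-\nu}.
\end{equation}

Call $\Delta$ and $\Delta'$ \emph{partners} if $\rho(u,v)=k$ for some $u\in\Delta$ and $v\in\Delta'$. A cell has at most $9^d$ partners. We claim that $R_\Delta$ and $R_{\Delta'}$ are then independent given $\mathcal G$. If $m=0$, both are $\mathcal G$-measurable. If $m\ge1$, the positions of $\Delta$ and $\Delta'$ differ by $2$, $3$ or $4$ in some coordinate. Their colors are therefore different, and any two distinct cells bearing these colors are at distance more than $2^m$. The corresponding variables $W$ are independent, which proves the claim. Hence, by \eqref{low3},
\[
\tilde\P(\rho_{12}=k,\ \sigma^1\text{ lies in a low cell})\le\E\sum_{\substack{\Delta,\Delta'\text{ partners}\\ \Delta\text{ low}}}R_\Delta R_{\Delta'}\le72^dM^{3\beta\eta-\nu}.
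\]
Together with \eqref{low1} and \eqref{low2}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:level}]
Put $\gamma_0=2d/\theta^2>\gamma_+$. We may assume that $M$ is large, so that $S\le\gamma_0\log M$. Let $\psi$ be the MBRW for the box $V_M$ and the profile $f(t)=t$. Let $\zeta_y$ be i.i.d.\ centered Gaussians, independent of $X$, with variance $T=\gamma_0\log M-S+C_2$. If $C_2$ is large, then $D_{X+\zeta}\ge\gamma_0D_\psi$ on $V_M$.

Write $W=\sum_ye^{\theta X_y}$. By Sudakov--Fernique and \eqref{max}, and then by Jensen's inequality in $\zeta$,
\[
(2d-o(1))\log M\le\theta\,\E\max(X+\zeta)\le\E\log W+\theta^2T/2 .
\]
Since $\E W=M^de^{\theta^2S/2}$, this says that $\E\log W\ge\log\E W-o(\log M)$.

Let $\kappa=\min\{\theta\eta/2,\eta^2/(4\gamma_0)\}$. By concentration, $W\ge2M^{-\kappa}\E W$ with probability at least $1-CM^{-c}$. Let $W'$ be the part of the sum $W$ where $|X_y-\theta S|>\eta\log M$. Tilting each term gives
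\[
\E W'\le2M^{-\eta^2/(2\gamma_0)}\E W\le2M^{-2\kappa}\E W .
\]
By Markov's inequality, $W-W'\ge M^{-\kappa}\E W$ with probability at least $1-CM^{-c}$. Each term of $W-W'$ is at most $e^{\theta^2S}M^{\theta\eta}$. The number of these terms is then at least $M^{d-\kappa-\theta\eta}e^{-\theta^2S/2}$, which exceeds $M^\nu$ because $S\le\gamma_+\log M+C_1$.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

We begin with two free energy estimates. They let us pass from the torus to a cube, and from the cube to $V_N$.

\begin{lemma}\label{l:cube}
If $U\subseteq V_N$ is a cube of side at least $\delta N$, then
\[
\E[-\log\mu_\psi(U)]=\cF(\psi,\T)-\cF(\psi,U)\le C(\delta).
\]
\end{lemma}

\begin{proof}
Let $u_0$ be the corner of $U$ and $q=\lceil4/\delta\rceil$. Identify $\T$ with $\{0,\dots,2^n-1\}^d$, and put $\Theta(v)=u_0+\lfloor v/q\rfloor$. This maps $\T$ into $U$ and is at most $q^d$-to-one. Also $\|u-v\|\le q(\|\Theta u-\Theta v\|+1)$, so \eqref{m1} gives $D_\psi\le D_{\psi\circ\Theta}+C(\delta)$. By Lemma \ref{l:comp}(a),
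\[
\cF(\psi,\T)\le\cF(\psi\circ\Theta,\T)+C(\delta)\le\cF(\psi,U)+d\log q+C(\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:bdry}
Under Assumptions \ref{a1} and \ref{a2}, $\E\mu_N^\beta(V_N\setminus V_N^\delta)\le C/\log(1/\delta)$ for $0<\delta\le1/4$, with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Let $A=V_N\setminus V_N^\delta$ and $\pi=\1_{V_N}+\delta^{-1}\1_A$. By stationarity, $\E\mu_\psi(A)\le C\delta$. Assumption \ref{a1}, Lemma \ref{l:comp}(a) and Jensen's inequality give
\[
\cF(\phi,\pi)\le\cF(\psi,\T)+\E\log(1+\delta^{-1}\mu_\psi(A))+C\le\cF(\psi,\T)+C .
\]
Assumption \ref{a2} and Lemmas \ref{l:comp}(a) and \ref{l:cube} give
\[
\cF(\phi,V_N)\ge\cF(\phi,V_N^{1/4})\ge\cF(\psi,\T)-C .
\]
Subtracting, we get $\E\log(1+\delta^{-1}\mu_N^\beta(A))\le C$. Finally, $\log(1+y/\delta)\ge y\log(1/\delta)$ on $[0,1]$ by concavity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
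Write $s=s(\gamma)$ and $t_N=\log r_N$. Fix $\delta\le1/4$ and put $U=V_N^\delta$. Let $\P^U$ refer to the field $\phi$, with samples drawn from $\mu_N^\beta(\cdot\mid U)$. Constants may depend on $\delta$ in Steps 1--3.

\smallskip\noindent\textbf{Step 1. Transfer from the torus.}
On $U$ we have $|D_\phi-D_\psi|\le C$. Suppose that observables $Y$ of $\phi$ and $Y'$ of $\psi$ satisfy the hypotheses of Lemma \ref{l:comp}(b) on $U$, with $K$ independent of $N$. Let $h$ be as in that lemma and let $0\le F\le1$; both may depend on $N$. We claim that
\begin{equation}\label{transfer}
\E[F(\sigma^1,\sigma^2)h(Y'_{\sigma^1})]\to0\text{ under }\mu_\psi\quad\Longrightarrow\quad\E^U[F(\sigma^1,\sigma^2)h(Y_{\sigma^1})]\to0 .
\end{equation}
Indeed, replacing $\mu_\psi$ by $\mu_\psi(\cdot\mid U)$ multiplies the Gibbs average by at most $\mu_\psi(U)^{-2}$, which is tight by Lemma \ref{l:cube}. The new average is at most $1$ and tends to $0$ in probability, hence in mean. Now apply Lemma \ref{l:comp}(b).

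If $s=1$, Theorem \ref{t:mbrw} gives $\P(|\sigma^1-\sigma^2|\le2r_N)\to0$ under $\mu_\psi$. By \eqref{transfer} with $Y=Y'=0$ and $h=1$, the same holds under $\P^U$. By Lemma \ref{l:bdry} it holds under $\mu_N^\beta$, since $\delta$ is arbitrary. This probability is at least $\E\max_v\mu_N^\beta(B(v,r_N))^2$, so the case $s=1$ is proved. From now on $s<1$, and hence $\gamma>0$.

\smallskip\noindent\textbf{Step 2. A window of scales with large variance.}
We find integers $a<b$, depending on $N$, such that
\begin{equation}\label{window}
1\ll2^a\ll r_N\ll2^b\ll N,\qquad x(a)\to s,\quad x(b)\to s,\qquad S:=\Lambda(b)-\Lambda(a)\to\infty .
\end{equation}
By regularity, convexity and a diagonal argument, there is $\ell_N\to\infty$ such that $[t_N-\ell_N,t_N+\ell_N]\subset(0,\log N)$, and both one-sided derivatives of $\hat f_N$ are $\gamma+o(1)$ uniformly on this interval. Let $\tau_N$ be the largest point of $[0,t_N-\ell_N]$ at which $f_N=\hat f_N$. Then $\hat f_N$ is affine on $[\tau_N,t_N-\ell_N]$, so its slopes are $\gamma+o(1)$ throughout $(\tau_N,t_N+\ell_N)$.

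It follows that $t^-=\tau_N+\sqrt{\ell_N}$ and $t^+=t_N+\ell_N/2$ are regular with slope $\gamma$. Moreover,
\[
f_N(t^+)-f_N(t^-)\ge\hat f_N(t^+)-\hat f_N(\tau_N)-L\sqrt{\ell_N}\ge(\gamma-o(1))\ell_N\to\infty .
\]
By Theorem \ref{t:mbrw}, $a=\lfloor t^-/\log2\rfloor$ and $b=\lfloor t^+/\log2\rfloor$ satisfy \eqref{window}. In particular, \eqref{transfer} gives
\begin{equation}\label{gap}
\P^U(a\le\rho_{12}<b)\to0 .
\end{equation}

\smallskip\noindent\textbf{Step 3. Concentration of an observable.}
Put
\[
Y'_v=\psi^{a,b}_{[v]_a},\qquad Y_v=\bar\phi_a(v)-\bar\phi_b(v),
\]
with averages taken inside $U$. By Lemma \ref{l:avg}, $Y$ satisfies the first line of \eqref{obs}. Its variance is the average of $c_Y(v,\cdot)$ over $Q_b(v)$ minus the average over $Q_a(v)$. This is $S+O(1)$, by the first assertion of that lemma with $w=v$. So \eqref{transfer} applies to $Y$ and $Y'$.

Under $\mu_\psi$, Lemma \ref{l:cond} and \eqref{obs} give
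\[
\beta x(b)S-C\le\E_vY'_v\le\beta x(a)S+C,
\]
and the fluctuations are of order at most $\sqrt S$. Thus $Y'_{\sigma^1}/S\to\beta s$ in probability. Fix $\e>0$ and let
\[
h(y)=\frac{1+(y-\beta sS)^2}{\e^2S^2+(y-\beta sS)^2}.
\]
Once $\e S\ge1$, we have $h\le1$, $|(\log h)'|\le1$ and $|(\log h)''|\le4$, so $h$ is admissible in Lemma \ref{l:comp}(b). Also $\E h(Y'_{\sigma^1})\to0$ under $\mu_\psi$, and $h(y)\ge1/2$ when $|y-\beta sS|\ge\e S$. By \eqref{transfer}, $Y_{\sigma^1}/S\to\beta s$ in $\P^U$-probability.

\smallskip\noindent\textbf{Step 4. Conclusion.}
By \eqref{gap}, condition \eqref{g1} holds under $\P^U$. By \eqref{gap} and \eqref{obs}, $c_Y(\sigma^1,\sigma^2)/S+I_{12}\to1$ in $\P^U$-probability. Lemma \ref{l:pd}(b), applied to $Y/S$, gives \eqref{g2} under $\P^U$.

By Lemma \ref{l:bdry}, the laws of $p$ samples under $\P^U$ and under $\mu_N^\beta$ are within $Cp/\log(1/\delta)$ in total variation. Letting $\delta\downarrow0$ gives \eqref{g1} and \eqref{g2} for $\mu_N^\beta$, and Lemma \ref{l:pd}(a) concludes. The whole argument is unchanged along a subsequence.
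\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The function $\hat f_N$ agrees with $f_N$ at $0$ and at $\log N$, and its slopes lie in $[0,L]$.

Assume (ii). Both inequalities in \eqref{crit} provide affine minorants of $f_N$, so they also hold for $\hat f_N$. By convexity, the one-sided derivatives of $\hat f_N$ at $t$ lie between
\[
\frac{\hat f_N(t)}t\ge1-\e-\frac{C_\e}t\qquad\text{and}\qquad\frac{\hat f_N(\log N)-\hat f_N(t)}{\log N-t}\le1+\e+\frac{C_\e}{\log N-t}.
\]
So $\log r_N$ is regular with slope $1$ whenever $1\ll r_N\ll N$, and Theorem \ref{t2} gives (i).

Now assume that (ii) fails for some $\e$. If the first inequality fails, let $\tau_N$ minimize $f_N(t)-(1-\e)t$. Along a subsequence $\tau_N\to\infty$, and the slopes of $\hat f_N$ on $[0,\tau_N]$ are at most $1-\e$. If the second fails, let $\tau_N$ minimize $f_N(t)-(1+\e)t$. Since $f_N$ is Lipschitz, $\log N-\tau_N\to\infty$ along a subsequence, and the slopes of $\hat f_N$ on $[\tau_N,\log N]$ are at least $1+\e$.

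In either case we have intervals of length $\ell\to\infty$ on which the slopes avoid $(1-\e,1+\e)$. Cut each into $\lfloor\sqrt\ell\rfloor$ equal parts. Inside one part the slope varies by at most $L/\lfloor\sqrt\ell\rfloor$. Let $\log r_N$ be its midpoint. Along a further subsequence, $\log r_N$ is regular with some slope $\gamma\ne1$. Put $r_N=\sqrt N$ for all other $N$.

Under $\PD(s)$ the expected sum of the squared weights is $1-s$. By Theorem \ref{t2}, along our subsequence this quantity for $\cW(\mu_N^\beta,r_N)$ tends to $1-s(\gamma)\ne1-\beta_c/\beta$. So (i) fails.
\end{proof}

\section{Position-dependent errors}\label{s:pos}

In this section $\psi$ is the MBRW with profile $f_N(t)=t$. Thus $\Lambda(k)=k\log2+O(1)$ for $k\le n$. Note that $\rho\le n-1$ on $V_N$.

\subsection{Proof of Theorem \ref{t3}}
\mbox{}

\smallskip\noindent\textbf{Step 1. Upper bound on $x$.}
For $1\le k\le n-1$, put $S_k=k\log2$ and $Y^k_v=\phi_v-\bar\phi_k(v)$, with $U=V_N$. By Assumption \ref{a3} and Lemma \ref{l:avg},
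\begin{equation}\label{obs2}
c_{Y^k}(v,w)=(k\wedge\rho(v,w))\log2+o(k),\qquad\var Y^k_v=S_k+o(k)
\end{equation}
as $k\to\infty$, uniformly in $N$, $v$ and $w$. The variance is obtained by averaging the first formula over $w\in Q_k(v)$. At most $2^{d(k+1)}$ points have scale $k$ from a given point. So Proposition \ref{p:up} applies with $\theta=\beta_c+\e$ once $k_0$ is large. Letting $\e\downarrow0$, we get
\begin{equation}\label{xup}
\E(x_{\sigma^1}(k_N)-s)_+\to0\qquad\text{whenever }k_N\to\infty .
\end{equation}
Lemma \ref{l:cond} and \eqref{obs2} also show that $Y=Y^k/S_k$ satisfies, uniformly in $v$ as $k\to\infty$,
\begin{equation}\label{mean}
\beta x_v(k)-o(1)\le\E_vY_v\le\beta x_v(\lceil\sqrt k\rceil)+o(1),\qquad\E_v|Y_v-\E_vY_v|=o(1).
\end{equation}

\smallskip\noindent\textbf{Step 2. Proof of (a).}
Shrinking $r_N$ only strengthens the claim, so assume $r_N\le\sqrt N$. Let $k$ be the largest integer with $\sqrt d\,2^k\le r_N$. Put
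\[
F_p=\prod_{l=2}^p\1\{\rho_{1l}\ge k\},\qquad F_1=1 .
\]
By \eqref{xup} and \eqref{mean}, $\E[Y_{\sigma^1}F_p]\le\beta s\,\E F_p+o(1)$. By \eqref{ibp} and \eqref{obs2},
\[
\E[Y_{\sigma^1}F_p]\ge\beta\big(p\,\E F_{p+1}-(p-1)\E F_p\big)-o(1).
\]
Hence $\E F_{p+1}\le(1-\frac{1-s}p)\E F_p+o(1)$. The expectation in (a) is at most $\E F_{p+1}$, so induction on $p$ proves (a).

\smallskip\noindent\textbf{Step 3. Lower bound on $x$.}
Assume the hypothesis of (b). The set $A=\{v:\pi_N(v)\ge N^{-d}/2\}$ has $\pi_N(A)\ge1/2$, so $|A|\ge N^{d-o(1)}$. With positive probability, $J=\lceil2|\T|\log|\T|/|A|\rceil=N^{o(1)}$ independent uniform translates of $A$ cover $\T$. Fix such a cover. By stationarity and concentration,
\[
\E\max_\T\psi\le\E\max_A\psi+\sqrt{2\Lambda(n)\log J}.
\]
So \eqref{max} gives $\E\max_A\psi\ge(\beta_c-o(1))\log N$.

Let $\Phi(\lambda)=\E\log\sum_v\pi_N(v)e^{\lambda\phi_v}$. Since $|D_\phi-D_\psi|=o(\log N)$, comparing $\phi$ with $\psi$ and with the zero field in Lemma \ref{l:comp}(a) gives, respectively,
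\[
\Phi(\beta)\ge(\beta\beta_c-d-o(1))\log N,\qquad\Phi(\beta_c)\le(d+o(1))\log N .
\]
As $\Phi$ is convex and $2d=\beta_c^2$, we get $\Phi'(\beta)\ge(\beta_c-o(1))\log N$. On the other hand, \eqref{ibp} and symmetry give $\Phi'(\beta)=\E\phi_{\sigma^1}=\beta\,\E D_\phi(\sigma^1,\sigma^2)$. Therefore
\[
\sum_{k=1}^n\E x_{\sigma^1}(k)=\E\rho_{12}\ge(s-o(1))n .
\]
Let $\e'>0$ and $\sqrt n\le k_N\le(1-\e')n$. By \eqref{xup} and monotonicity, the left side is at most $sk_N+(n-k_N)\E x_{\sigma^1}(k_N)+o(n)$. So $\E x_{\sigma^1}(k_N)\ge s-o(1)$, and by monotonicity the same holds for smaller $k_N$. With \eqref{xup}, this yields
\begin{equation}\label{xconv}
\E|x_{\sigma^1}(k_N)-s|\to0\qquad\text{whenever }1\ll k_N\le(1-\e')n .
\end{equation}

\smallskip\noindent\textbf{Step 4. Proof of (b).}
Take $k=\lfloor\log_2r_N\rfloor$ and $Y=Y^k/S_k$. By \eqref{xconv}, $\P(\sqrt k\le\rho_{12}\le k+3)\to0$. This gives \eqref{g1}. With \eqref{obs2}, it also gives $c_Y(\sigma^1,\sigma^2)+I_{12}\to1$ in probability. By \eqref{mean} and \eqref{xconv}, $Y_{\sigma^1}\to\beta s$ in probability. Lemma \ref{l:pd} completes the proof. \qed

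\subsection{Proof of Theorem \ref{t4}}
The idea is to add a large, slowly varying mode that drives the Gibbs measure into a region where the finest scales of the field almost vanish.

It suffices to construct, for each fixed $k\ge1$ and all large $N$, a field that satisfies \eqref{plain} and
\begin{equation}\label{goal}
\P(|\sigma^1-\sigma^2|\le k)\le C(d,\beta)/k .
\end{equation}
We then let $k=k_N\to\infty$ slowly, take $r_N=k_N/2$, and use $\psi$ for the first few $N$.

\smallskip\noindent\textbf{Step 1. Construction.}
Let $\chi=\psi^{k,n}$, which is the MBRW with profile $(t-k\log2)_+$. Choose an integer $K>k$ with $\omega((K-1)\log2)\ge k$. Build the field $\psi^{0,k}$ on the torus of side $2^K$, independently of $\chi$, and extend it periodically to $\Z^d$. It can be written as $\langle g,e_v\rangle$, where $g$ is a standard Gaussian vector in $\R^m$, the dimension $m$ does not depend on $N$, and $|e_v|^2=k\log2\le k$. Increasing $m$ by one, we may fix a unit vector $e$ orthogonal to every $e_v$.

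Choose $\e>0$ such that the event
\[
\Omega=\{\e\le|g|\le1/(3\e\sqrt k)\}
\]
has probability at least $1-1/k$. Choose a continuous path $O:[0,1]\to SO(m)$, and finitely many intervals $J_j$ of positive length, such that $O$ is constant on each $J_j$ and the corresponding vectors $Oe$ form an $\e$-net of the unit sphere.

Partition $V_N$ into rectangles with sides in $[2^k,2^{k+1}]$. Let $\hat v$ be the corner of the rectangle containing $v$, and $\hat v_1$ its first coordinate. Put $O_v=O(\hat v_1/N)$. For a large $R$, chosen below independently of $N$, define
\[
\phi_v=\chi_v+\langle g,O_v(Re+e_v)\rangle .
\]

\smallskip\noindent\textbf{Step 2. The variogram.}
If $|u-v|\le\sqrt N$, then $O_u-O_v\to0$ uniformly as $N\to\infty$. Hence
\[
D_\phi(u,v)=D_\chi(u,v)+\tfrac12|e_u-e_v|^2+o(1).
\]
For $|u-v|\le2^{K-1}$ this equals $D_\psi(u,v)+o(1)$. For $2^{K-1}<|u-v|\le\sqrt N$ it is within $k+o(1)$ of $D_\psi(u,v)$, and $k\le\omega(\log|u-v|)$. If $|u-v|>\sqrt N$, then $|D_\phi-D_\psi|\le2(R^2+k)$, which is below $\omega(\log\sqrt N)$ for large $N$. So \eqref{plain} holds.

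\smallskip\noindent\textbf{Step 3. The Gibbs measure.}
Write $\mu=\mu_N^\beta$. Condition on $g$, assume that $\Omega$ holds, and put $\hat g=g/|g|$. The set $G=\{v:|O_ve-\hat g|\le3\e\}$ is a union of rectangles. Since $O_ve\perp O_ve_v$,
\begin{equation}\label{flat}
|\langle g,O_ve_v\rangle|=|g|\,|\langle\hat g-O_ve,O_ve_v\rangle|\le3\e|g|\sqrt k\le1\qquad(v\in G).
\end{equation}
For some $j$ we have $|O_ve-\hat g|\le\e$ on the slab $U_j=\{v:\hat v_1/N\in J_j\}$. Using $\langle\hat g,O_ve\rangle=1-\frac12|O_ve-\hat g|^2$, we obtain
\[
\mu(V_N\setminus G)\le\frac{\mu(V_N\setminus G)}{\mu(U_j)}\le\frac{e^{\beta(1/\e-4R\e^3)}}{\mu_\chi(U_j)}.
\]
For large $N$ each slab contains a cube of side at least $\delta N$, with $\delta$ independent of $N$ and $R$. By Lemma \ref{l:cube}, the variables $1/\mu_\chi(U_j)$ are tight. So we can fix $R$ such that $\E[\mu(V_N\setminus G)\mid g]\le1/k$ on $\Omega$, for all large $N$.

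Given $g$, the measure $\mu(\cdot\mid G)$ is a Gibbs measure for $\chi$. By \eqref{flat}, its weights vary by a factor of at most $e^{2\beta}$ on each rectangle. If $\chi_v$ is replaced by $\chi_{\hat v}$, every point therefore has mass at most $e^{2\beta}2^{-dk}$. By \eqref{m2}, this replacement changes the variogram by at most $C(d)$. Lemma \ref{l:comp}(b) now gives
\[
\P(|\sigma^1-\sigma^2|\le k)\le\frac3k+C(d,\beta)(2k+1)^d2^{-dk},
\]
which implies \eqref{goal}. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:avg}]
If $\rho(v,w)\ge k+1$, then $|\rho(z,w)-\rho(v,w)|\le1$ for all $z\in Q_k(v)$. Otherwise $\rho(z,w)\le k+1$, and the proportion of $z\in Q_k(v)$ with $\rho(z,w)\le k-i$ is at most $2^{d(2-i)}$. This proves the first assertion.

For the second, use
\[
\cov(\phi_v-\phi_z,\phi_v-\phi_w)=D_\phi(v,z)+D_\phi(v,w)-D_\phi(z,w).
\]
Since $\cE(v,v)=0$, the terms involving $\cE$ contribute at most $2K$ in absolute value. Average the remaining terms over $z$. As $\Lambda$ is Lipschitz, the first assertion gives
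\[
\Lambda(k)+\Lambda(\rho(v,w))-\Lambda(k\vee\rho(v,w))+O(1)=\Lambda(k\wedge\rho(v,w))+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pd}]
(b) By Lemma \ref{l:cond}, $Y_{\sigma^1}$ is bounded in $L^2$, so it converges to $\beta s$ in $L^1$. Thus \eqref{ibp} becomes
\[
s\,\E F=\E\Big[F\cdot\Big(p(1-I_{1,p+1})-\sum_{l=2}^p(1-I_{1l})\Big)\Big]+o(1),
\]
which is \eqref{g2}.

(a) Write $r=r_N$ and $\mu=\mu_N$, and let $\e_N$ be the probability in \eqref{g1}. Put $J_{ij}=1$ if $i=j$ or if $\sigma^i$ and $\sigma^j$ lie in the same greedy ball, and $J_{ij}=0$ otherwise. We first show that $\P(I_{12}\ne J_{12})\le3\e_N$.

For $v\in V_N$, let $i(v)$ be the least $i$ with $|z_i-v|\le2r$. The point $v$ was an admissible center at step $i(v)$, so $\mu(B_{i(v)})\ge\mu(B(v,r))$. Hence
\[
\mu(B(v,r)\setminus B_{i(v)})\le\mu(B_{i(v)}\setminus B(v,r))\le\mu(B(v,3r)\setminus B(v,r)).
\]
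Outside an event of probability at most $2\e_N$, the equality $I_{12}=1$ therefore implies $\sigma^2\in B_{i(\sigma^1)}$ and $\sigma^1\in B_{i(\sigma^2)}$. By minimality these inclusions force $i(\sigma^1)=i(\sigma^2)$, so $J_{12}=1$. Conversely, $J_{12}=1$ and $I_{12}=0$ imply $r<|\sigma^1-\sigma^2|\le2r$. This proves the bound.

So \eqref{g2} holds with $J$ in place of $I$, and $J$ defines an exchangeable partition of the positive integers. By exchangeability, \eqref{g2} says the following in the limit: given the partition of $\{1,\dots,p\}$, the element $p+1$ joins a given block of size $q$ with probability $(q-s)/p$. By induction on $p$, the partitions converge in law to the Chinese restaurant process with parameters $(s,0)$.

We now use two standard facts \cite[Chapters 2 and 3]{pitman}. First, the ranked block frequencies of this process have law $\PD(s)$. Second, exchangeable partitions converge in law if and only if their ranked frequencies converge in law in the product topology (Kingman's correspondence). The ranked frequencies of $J$ are $\cW(\mu_N,r_N)$, so this sequence converges to $\PD(s)$ in the product topology. Its sum is at most $1$, while the limit has sum $1$. By Skorokhod's representation and Scheff\'e's lemma, the convergence holds in $\ell^1$.
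\end{proof}

\end{document}
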